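\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\ad{{\rm ad}}
\def\dom{{\rm dom}}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\def\cO{\mathcal{O}}
\def\cN{\mathcal{N}}
\def\kb{\overline{k}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title{Chains of rational curves in closed affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine which points of a closed affine Deligne-Lusztig variety in the affine Grassmannian of an unramified group can be joined by a chain of rational curves. For split groups, every connected component is rationally chain connected. The same holds for all unramified groups, apart from one explicit family attached to unitary groups. In that family the equivalence classes in a connected component are parametrized by a basic affine Deligne-Lusztig variety of signature $(1,m-1)$.
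\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field with uniformizer $t$ and residue field $k=\mathbb{F}_q$. For a perfect $k$-algebra $R$ let $\cO_R$ be $R[[t]]$ or the ring of ramified Witt vectors, according to the characteristic of $F$. Put $L_R=\cO_R[1/t]$ and $L=L_{\kb}$. We write $\sigma$ for the Frobenius and $[z]$ for the Teichm\"uller lift of $z\in R$. Throughout, $\Omega$ is an arbitrary algebraically closed extension of $\kb$.

Let $G$ be a connected reductive group over the valuation ring of $F$, with a maximal torus $T$ contained in a Borel subgroup $B$, and with Weyl group $W$. The dominant conjugate of a coweight $\lambda$ is $\lambda_{\dom}$, and $\lambda\preceq\mu$ means that $\mu-\lambda$ is a sum of positive coroots. Let $K=G(\cO_{\kb})$. The affine Grassmannian $X=X^G=G(L)/K$ is an increasing union of perfections of projective schemes, see \cite{Z}, \cite{BS}. An element $b\in G(L)$ defines an automorphism $\Phi=b\sigma$ of $X$. For a dominant coweight $\mu$ we consider
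$$X_{\preceq\mu}(b)=\{x\in X\mid \inv(x,\Phi x)\preceq\mu\},$$
where $\inv$ is the relative position. We always assume that this variety is nonempty. Its intersection with the component of $X$ indexed by $\omega\in\pi_1(G)$ is denoted by $X_{\preceq\mu}(b)_\omega$. It is nonempty exactly for the $\omega$ in one coset $c_{b,\mu}+\pi_1(G)^\sigma$. The $\sigma$-centralizer $J=J_b(F)$ of $b$ permutes these pieces transitively.

Let $\nu$ be the dominant Newton point of $b$, and $\mu^\diamond$ the average of the $\sigma$-orbit of $\mu$. The pair $(\mu,b)$ is \emph{Hodge-Newton irreducible} if every simple coroot has a positive coefficient in $\mu^\diamond-\nu$. By the Hodge-Newton decomposition and passage to the simple factors of $G_{\ad}$, the study of $X_{\preceq\mu}(b)$ reduces to this case and to that of central $\mu$, where the variety is discrete (\cite{CKV}, 2.4 and 2.5). The connected components are known.

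\begin{thm}[\cite{V}, \cite{CKV}, \cite{N1}, \cite{N2}]\label{known}
If $G_{\ad}$ is simple over $F$ and $(\mu,b)$ is Hodge-Newton irreducible, then $\pi_0(X_{\preceq\mu}(b))\cong c_{b,\mu}+\pi_1(G)^\sigma$.
\end{thm}

This is due to Viehmann for split groups over function fields, to Chen, Kisin and Viehmann for minuscule $\mu$, and to Nie in general. For other parahoric subgroups and for ramified groups see \cite{HZ}, \cite{N2} and \cite{GLX}. These results do not control the genus of the curves needed to join two points. The argument of \cite{V}, for instance, passes through towers of Artin-Schreier coverings of the affine line.

For a space $Y$ as above, let $\sim$ be the equivalence relation on $Y(\Omega)$ generated by the relation of lying on the image of a morphism $\PP^1_\Omega\to Y$. Put $\Pi(Y)=Y(\Omega)/\!\sim$. This set surjects onto $\pi_0(Y)$, and $Y$ is \emph{rationally chain connected} if it has one element for every $\Omega$. Our aim is to compute $\Pi(X_{\preceq\mu}(b))$.

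The answer differs from $\pi_0$ in one family. Let $U_n$ be the unramified unitary group over an unramified extension $F'$ of $F$, and suppose that $G_{\ad}={\rm Res}_{F'/F}PU_n$. For $\xi\in\mathbb{Q}^n/\mathbb{Q}$ put
$$\|\xi\|=\sum_{i\le n/2}(\xi_i-\xi_{n+1-i}).$$
For a rational coweight $\xi$ of $G$, let $\|\xi\|$ be the sum of these numbers over its $[F':F]$ components. The components of $\nu$ are equal. Represent them by a vector with $\nu_i=-\nu_{n+1-i}$, and let $m$ be the number of its zero entries. We call $(\mu,b)$ \emph{exceptional} if $G_{\ad}$ has this form and
$$m\ge 3,\qquad \|\mu\|=\|\nu\|+1 .$$
Let $\cN_m$ be the affine Deligne-Lusztig variety for $U_m$ over $F'$, the coweight $(1,0,\dotsc,0)$, and the basic class. For $F'=\mathbb{Q}_p$ with $p$ odd it is the perfection of the reduced Rapoport-Zink space studied in \cite{Vo}, \cite{VW}.

\begin{thm}\label{main}
Let $G_{\ad}$ be simple over $F$ and let $(\mu,b)$ be Hodge-Newton irreducible.
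\begin{enumerate}
\item If $(\mu,b)$ is not exceptional, then $\Pi(X_{\preceq\mu}(b))\cong c_{b,\mu}+\pi_1(G)^\sigma$. Thus every connected component is rationally chain connected.
\item If $(\mu,b)$ is exceptional, then $\Pi(X_{\preceq\mu}(b)_\omega)\cong\cN_m(\Omega)$ for each $\omega\in c_{b,\mu}+\pi_1(G)^\sigma$. This set is infinite, even for $\Omega=\kb$.
\end{enumerate}
\end{thm}

\begin{kor}\label{split}
If $G$ is split, the connected components of $X_{\preceq\mu}(b)$ are rationally chain connected for all $\mu$ and $b$.
\end{kor}

For $G=U_n$ and basic $b$, the exceptional pairs are those of signature $(1,n-1)$ or $(n-1,1)$ with $n\ge3$. There are also non-basic ones, such as $\mu=(1,1,0,0,0,0,0)$ with $\nu=(\frac14,\frac14,0,0,0,-\frac14,-\frac14)$.

At parahoric level we obtain a sufficient condition, but no classification. It covers all closed unions of affine Deligne-Lusztig varieties for $GL_n$, see Section \ref{secpar}. In Section \ref{secss} we apply Corollary \ref{split} to supersingular abelian varieties.

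Several ingredients come from earlier work. Contracting with a cocharacter and pulling back by the Lang map, and joining points along root subgroups, are the two methods of \cite{V}, developed further in \cite{CKV}. Deligne-Lusztig reduction is used to study connectedness in \cite{HZ}. Convolution is used to remove a restriction of scalars in \cite{Z}, 3.1. The curves in Section \ref{secDL} are orbits of commutative unipotent groups, and are modelled on the twistor lines in the period domain of supersingular K3 surfaces \cite{BL}.

\section{Chains of rational curves}
\subsection{Notation and preliminary reductions}
Schemes and algebraic groups are replaced by their perfections unless we say otherwise. This does not affect $\sim$, and it makes Frobenius maps invertible. We keep the letter $K$ for $G(\cO_\Omega)$. A geometric point is called \emph{chain constant} if it is equivalent to a $\kb$-point.

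\begin{lemma}\label{spec}
Let $Y$ be an increasing union of projective $\kb$-schemes and let $Z\subseteq Y$ be irreducible and projective. If a geometric generic point of $Z$ is equivalent to $y\in Y(\kb)$, then so is every geometric point of $Z$. In particular, $\Pi(Y)=\pi_0(Y)$ if all geometric points of $Y$ are chain constant.
\end{lemma}
\begin{proof}
The chain lies in the perfection of a projective scheme $Y_0$ over $\kb$. The stack of two-pointed stable maps to $Y_0$ of genus zero and bounded degree is proper \cite{AO}. Its image in $Y_0\times Y_0$ is therefore closed, and it consists of equivalent pairs. For a large bound it contains the generic point of $Z\times\{y\}$. The last assertion follows because every such $Z$ then lies in one class.
\end{proof}

Call a projective morphism a \emph{rational fibration} if its geometric fibres are rationally chain connected and its fibres over all perfect fields have rational points.

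\begin{lemma}\label{fib}
\begin{enumerate}
\item A rational fibration induces a bijection on $\Pi$. Base changes and composites of rational fibrations are rational fibrations.
\item For dominant $\mu_1,\dotsc,\mu_d$ the following map is a rational fibration:
$$\{(x_0,\dotsc,x_d)\mid \inv(x_{i-1},x_i)\preceq\mu_i\}\to\{(x_0,x_d)\mid\inv(x_0,x_d)\preceq\textstyle\sum\mu_i\}.$$
\end{enumerate}
\end{lemma}
\begin{proof}
The generic point of a rational curve in the base lifts, and the lift extends to $\PP^1$ by properness. Hence chains lift, and the first claim follows. Applied to fibres, it gives stability under composition. Stability under base change is clear.

In (2) we may translate $x_0$ to the base point. Concatenate reduced words for the longest elements of the $Wt^{\mu_i}W$. The resulting Bott-Samelson variety surjects onto the source, so it suffices to treat its map to the target. We multiply by one simple reflection at a time, and finally project from the affine flag variety to $X$. The fibres of the last step are flag varieties. A fibre of any other step is the intersection of a Schubert variety with a line of simple type. Such a line meets two Schubert cells, one of them in a single point, so the fibre is a point or the whole line.
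\end{proof}

\begin{remark}\label{red}
(a) A nonempty piece $X_{\preceq\mu}(b)_\omega$ maps isomorphically to the corresponding piece for $G_{\ad}$ (compare \cite{CKV}, 2.4). The latter is a product of pieces for the simple factors.

(b) Let $G={\rm Res}_{F'/F}G'$ with $F'/F$ unramified of degree $d$. After $\sigma$-conjugating $b$ we can write $X^G=(X^{G'})^d$ and $\Phi(x_1,\dotsc,x_d)=(x_2,\dotsc,x_d,\Phi'x_1)$, where $\Phi'=b'\sigma^d$. By Lemma \ref{fib}, projection to $x_1$ gives a $J$-equivariant bijection
$$\Pi(X^G_{\preceq(\mu_1,\dotsc,\mu_d)}(b))\cong\Pi(X^{G'}_{\preceq\mu_1+\dotsb+\mu_d}(b')).$$
It matches the pieces on both sides. One pair is Hodge-Newton irreducible, or exceptional, if and only if the other is. So for Theorem \ref{main} we may assume that $G$ is adjoint and absolutely simple.

(c) For dominant $\mu_1,\mu_2$, apply Lemma \ref{fib} to both sides of the isomorphism $(x_0,x_1,\Phi x_0)\mapsto(x_1,\Phi x_0,\Phi x_1)$. This gives $\Pi(X_{\preceq\mu_1+\mu_2}(b))\cong\Pi(X_{\preceq\sigma(\mu_1)+\mu_2}(b))$.
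\end{remark}

The next lemma is a standard property of the dominance order, compare \cite{St}.

\begin{lemma}\label{domin}
Let $G$ be simply laced, let $\lambda\preceq\mu$ be dominant, and write $\mu-\lambda=\sum d_\alpha\alpha^\vee$ in terms of simple coroots. Let $\Delta'$ be a connected component of the set of simple roots orthogonal to $\lambda$, and let $\gamma\in\Delta'$. If $(\lambda+\gamma^\vee)_{\dom}\not\preceq\mu$, then $d_\alpha=0$ for all $\alpha$ in or adjacent to $\Delta'$.
\end{lemma}
\begin{proof}
Let $\theta$ be the highest root for $\Delta'$. Then $\lambda+\theta^\vee$ is dominant and conjugate to $\lambda+\gamma^\vee$. The element $\xi=\sum_{\alpha\in\Delta'}d_\alpha\alpha^\vee$ is dominant for $\Delta'$. If it were nonzero we would have $\theta^\vee\preceq\xi$, and so $\lambda+\theta^\vee\preceq\mu$. Hence $\xi=0$. Now $\la\alpha,\mu\ra\ge0$ for $\alpha\in\Delta'$ forces the adjacent coefficients to vanish.
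\end{proof}

\subsection{Rational curves in classical Deligne-Lusztig varieties}\label{secDL}
Let $H$ be a connected reductive group over $\kb$ with Frobenius $\phi$. Fix a $\phi$-stable Borel subgroup $B_H$ and a $\phi$-stable maximal torus in it.

Let $A$ be a connected commutative unipotent group with Frobenius $\phi$, and let $D\subseteq A_\Omega$ be a closed connected subgroup. We write $\widetilde D$ for the identity component of the group $\{a\mid\phi(a)-a\in D\}$. It has the dimension of $D$ and maps onto $D$. Being connected and unipotent, it is an affine space.

\begin{lemma}\label{scale}
Let $Q\supseteq B_H$ be a $\phi$-stable parabolic subgroup with standard Levi factor $M_Q$. Assume that the unipotent radical $A$ of its opposite is a vector group, on which a central cocharacter of $M_Q$ acts by scalar multiplication. Let $C\subseteq H$ be closed and stable under $B_H\times B_H$, and put $Y_C=\{hB_H\mid h^{-1}\phi(h)\in C\}$. Then each geometric generic point of $Y_C$ lies on the image of a morphism $\mathbb{A}^1\to Y_C$ which meets $H^\phi Q/B_H$.
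\end{lemma}
\begin{proof}
The Lang map is finite \'etale, and every irreducible component of $C$ contains $1$. Hence every irreducible component of $Y_C$ meets $H^\phi B_H/B_H$. Its generic point thus lies in the open set $H^\phi AQ/B_H$. After translation by $H^\phi$ it is $alB_H$ with $a\in A(\Omega)$ and $l\in M_Q(\Omega)$. Let $D$ be the linear span of $c=\phi(a)-a$. For $a'\in a+\widetilde D$ we have $(a'l)^{-1}\phi(a'l)=l^{-1}(zc)\phi(l)$ for a scalar $z$. This lies in $C$, because $C$ is closed and stable under conjugation by the cocharacter. Now take a line in the affine space $a+\widetilde D$ from $a$ to a point with $z=0$.
\end{proof}

Now let $Q\supseteq B_H$ be the maximal parabolic subgroup attached to a simple root $\alpha_0$ whose coefficient in every root is at most one. We do not assume that $Q$ is $\phi$-stable. For a nonempty closed $H$-stable subset $Z\subseteq H/Q\times H/\phi(Q)$ put
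$$Y=\{x\in H/Q\mid (x,\phi x)\in Z\}.$$
As $Z$ contains the unique closed orbit, $Y$ contains the base point.

\begin{prop}\label{comin}
Exclude the case where $\alpha_0$ and $\phi(\alpha_0)$ are the two middle nodes of a component of type $A_{2l}$ and $Z$ is the closed orbit. Then every geometric point of $Y$ is equivalent in $Y$ to a point of $H^\phi Q/Q$.
\end{prop}
\begin{proof}
If $\phi(\alpha_0)=\alpha_0$, use Lemmas \ref{scale} and \ref{spec}. If $\alpha_0$ and $\phi(\alpha_0)$ lie in different components, then $Y=H/Q$. So we may assume that $H$ is adjoint and simple and that $\phi(\alpha_0)\neq\alpha_0$. Then $H$ is simply laced. We show that $Y$ is rationally chain connected.

The torus fixed points $x_\lambda$ of $H/Q$ are indexed by the Weyl conjugates $\lambda$ of the fundamental coweight for $\alpha_0$. Let $C_\lambda=B_Hx_\lambda$ and $\Psi_\lambda=\{\alpha>0\mid\la\alpha,\lambda\ra<0\}$.

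{\bf Claim.} {\it Let $N_2\subseteq N_1$ be connected unipotent $\phi$-stable normal subgroups of $B_H$ such that $A=N_1/N_2$ is commutative. Assume that no root of $N_2$ is in $\Psi_\lambda$, and that the set of roots of $N_1$ in $\Psi_\lambda$ is not $\phi$-stable. Then every $x\in Y\cap C_\lambda$ is equivalent in $Y$ to a point of a cell of smaller dimension.}

The group $N_2$ acts trivially on $C_\lambda$ and $\phi(C_\lambda)$, so $A$ acts on both. The stabilizers $A_x$ and $A_{\phi x}$ are conjugate under $B_H$ to those of $x_\lambda$ and $\phi(x_\lambda)$. The latter two are products of root groups, have the same dimension, and are different by assumption. They are not conjugate under $B_H$, as one sees by contracting a unipotent conjugating element to $1$ with a regular dominant cocharacter. Thus $D=A_x+A_{\phi x}$ has larger dimension than $A_x$.

For $a\in\widetilde D$ write $\phi(a)-a=a_1+a_2$ with $a_1\in A_x$ and $a_2\in A_{\phi x}$. Then $(ax,\phi(ax))$ is the translate of $(x,\phi x)$ by $a+a_1$. Hence $\widetilde Dx\subseteq Y$. Since $\widetilde D\not\subseteq A_x$, there is a nonconstant morphism $\mathbb{A}^1\to Y\cap C_\lambda$ through $x$. As $C_\lambda$ is affine, its value at infinity lies in the boundary of $C_\lambda$. This proves the claim.

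{\bf Case 1. Type $A_{n-1}$.} Here $H/Q$ is the Grassmannian of $j$-dimensional subspaces $U$ of a hermitian space, and $\phi(U)=U^\perp$. Replacing $Y$ by $\phi(Y)$ if necessary, assume $j<n/2$. Then $Y$ is given by $\dim(U\cap\phi U)\ge i$ for some $i\le j$, and the hypothesis says that $i<l:=\lfloor n/2\rfloor$. Thus $Y$ is the image of the Grassmann bundle $\{U'\subseteq U\subseteq\phi^{-1}U'\}$ over the variety of isotropic $U'$ of dimension $i$. So we may assume $i=j<l$.

Take $N_2=1$, and let $N_1$ have the roots $e_r-e_s$ with $r\le l$ and $s>n-l$. They form a square, on which $\phi$ acts by reflection in a diagonal. If $\lambda$ is the characteristic function of the $j$-element set $S$, then $\Psi_\lambda$ meets the square in the rectangle $r\notin S$, $s\in S$. Its sides satisfy
$$|S\cap(n-l,n]|\le j-|S\cap[1,l]|<l-|S\cap[1,l]|.$$
So the claim applies unless $S\subseteq[1,n-l]$. We therefore reach some $U\subseteq\la e_1,\dotsc,e_{n-l}\ra$. Being isotropic, $U$ lies in $\la e_1,\dotsc,e_l\ra$, whose whole Grassmannian is contained in $Y$.

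{\bf Case 2. Type $D_n$, with $\phi$ acting with order two.} Here $\lambda\in\{\pm\frac12\}^n$, and $\phi$ changes the sign of $e_n$. If $\lambda$ is not dominant, its first negative entry has index $i<n$. Let $N_1$, respectively $N_2$, have the positive roots $e_r\pm e_s$ with $r\le i$, respectively $r<i$. Exactly one of $e_i\pm e_n$ lies in $\Psi_\lambda$, so the claim applies. We thus reach the base point.

{\bf Case 3. Type $D_4$, with $\phi$ acting with order three.} We may take $\lambda=\pm e_i$. Let $N[h]$ be generated by the root groups of height at least $h$. For $\lambda=e_{h+1}$ with $h=1,2$, the unique highest element of $\Psi_\lambda$ is $e_1-e_{h+1}$. It has height $h$ and is not fixed by $\phi$, so we use $N[h]/N[h+1]$. For the other non-dominant $\lambda$, the set $\Psi_\lambda$ contains some but not all roots of the $\phi$-orbit $\{e_1-e_4,e_1+e_4,e_2+e_3\}$. Then we use the commutative group $N[3]$. Again we reach the base point.

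{\bf Case 4. Type $E_6$.} Let $a_i,b_i,c_i$ for $i=1,2,3$ be the weights of the standard representations of three orthogonal systems of type $A_2$. The roots of $E_6$ are those of the three systems and the $\pm(a_r+b_s+c_u)$. Grade them by the pairing with $3c_1$. The roots of positive degree are
$$-(a_r+b_s+c_u)\ \ (u\neq1),\qquad a_r+b_s+c_1,\qquad c_1-c_u\ \ (u\neq1),$$
of degrees $1$, $2$ and $3$. We may assume that these are positive, that $\phi$ exchanges $a_i$ with $b_i$ and fixes $c_i$, and that $\lambda$ runs through the $a_i-b_j$, $b_j-c_h$ and $c_h-a_i$. Let $N[d]$ be generated by the root groups of degree at least $d$.

For $\lambda=a_i-b_j$, $\lambda=c_h-a_i$ with $h\ne1$, and $\lambda=b_j-c_1$, the roots of degree $2$ in $\Psi_\lambda$ are given respectively by
$$r\neq i,\ s=j;\qquad r=i;\qquad s\neq j.$$
None of these conditions is symmetric in $r$ and $s$, so the claim applies to the commutative group $N[2]$. For $\lambda=b_j-c_h$ with $h\neq1$, the set $\Psi_\lambda$ contains no root of degree $2$ or $3$. Its roots of degree $1$ are given by $s=j$, $u\neq h$, and the claim applies to $N[1]/N[2]$.

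The cells for the three remaining weights $c_1-a_i$ form a plane $\PP^2$. It is the orbit of the base point under the first $SL_3$, while $\phi(\PP^2)$ is an orbit of the second. Each of these groups acts trivially on the other plane. So $\PP^2\times\phi(\PP^2)$ lies in the closed orbit, and $\PP^2\subseteq Y$.
\end{proof}

\subsection{Transitivity of $J$ in the basic case}
Let $I\subseteq K$ be the standard Iwahori subgroup, $\widetilde W$ the extended affine Weyl group and $\widetilde S$ its set of simple reflections. Put $X_w(b)=\{gI\mid g^{-1}b\sigma(g)\in IwI\}$ and $X_{\le w}(b)=\bigcup_{w'\le w}X_{w'}(b)$. For $\Sigma\subset\widetilde S$ with $W_\Sigma$ finite, let $P_\Sigma\supseteq I$ be the associated parahoric subgroup.

We use the following results of He and Nie (\cite{HN}, and \cite{He}, Sections 2--4; see \cite{HNY}, Section 2, for both characteristics). A step $w\mapsto sw\sigma(s)$ with $s\in\widetilde S$ which preserves the length induces an isomorphism $X_w(b)\cong X_{sw\sigma(s)}(b)$. By steps which do not increase the length, every $w$ can be brought to the form $uv$ with the following properties. The element $v$ is straight, that is, $\ell(v)=\la2\rho,\nu_v\ra$ for its dominant Newton point $\nu_v$. We have $u\in W_\Sigma$ with $W_\Sigma$ finite, $v$ is minimal in $W_\Sigma v$, and $v\sigma(\Sigma)v^{-1}=\Sigma$. Finally, $X_{uv}(b)\neq\emptyset$ only if $b$ is $\sigma$-conjugate to $v$.

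\begin{lemma}\label{DL}
If one of these steps decreases the length, then every geometric point of $X_w(b)$ is equivalent in $X_{\le w}(b)$ to a point outside $X_w(b)$.
\end{lemma}
\begin{proof}
We have $X_w(b)\cong X_{w'}(b)$ with $\ell(sw'\sigma(s))=\ell(w')-2$. The line of type $s$ through $y\in X_{w'}(b)$ lies in $X_{\le w'}(b)$. Its point $y'$ with $\inv(y',\Phi y)=sw'$ is not in $X_{w'}(b)$. Hence each point of $X_w(b)$ lies on the image of an open subset of $\PP^1$, under a morphism which does not extend to $\PP^1\to X_w(b)$. This morphism does extend to $\PP^1\to X_{\le w}(b)$.
\end{proof}

If $b$ is basic, we may take it to represent the element of length zero in $\widetilde W$ with the same image in $\pi_1(G)$ as $\mu$. Then $JK/K\subseteq X_{\preceq\mu}(b)$. Each point of this orbit is a vertex of a $\Phi$-stable alcove in the building over $L$.

\begin{prop}\label{basic}
Let $G$ be adjoint and simple over $F$, let $b$ be basic, and let $(\mu,b)$ be not exceptional. Then every geometric point of $X_{\preceq\mu}(b)$ is equivalent to a point of $JK/K$.
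\end{prop}
\begin{proof}
The assertion says that $J$ is transitive on $\Pi(X_{\preceq\mu}(b))$. By Remark \ref{red}(b) we may thus assume that $G$ is absolutely simple. The inverse image of $X_{\preceq\mu}(b)$ in $G(L)/I$ is a closed union of varieties $X_w(b)$. By Lemma \ref{DL} and induction, it suffices to treat the image of a point $gI\in X_w(b)$ where $w$ is related to some $uv$ by length-preserving steps. As $b$ is basic, $v$ has length zero and is the image of $b$.

Let $\phi={\rm Ad}(b)\sigma$. For $s\notin\Sigma$ and $u'\in W_\Sigma$, the equality $\ell(su'\phi(s))=\ell(u')$ implies $su'\phi(s)=u'$. Hence $w\in W_\Sigma v$. Lang's theorem for $P_\Sigma$ now gives $g\in JP_\Sigma$, and we may assume $g\in P_\Sigma$. If the affine node $s_0$ is not in $\Sigma$, then $g\in K$. Otherwise $P_\Sigma K/K=H/Q$, where $H$ is the reductive quotient of $P_\Sigma$ and $Q$ is attached to $s_0$. A root of $H$ is an affine root vanishing on a face of the base alcove. Its coefficient at $s_0$ is its value at the origin, so it is at most one. The intersection of $H/Q$ with $X_{\preceq\mu}(b)$ is therefore a variety $Y$ as in Proposition \ref{comin}, with $Z$ given by $\inv\preceq\mu$. As $J\cap P_\Sigma$ surjects onto $H^\phi$, it remains to rule out the excluded case.

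In that case $\phi$ exchanges two special nodes joined by a simple edge. So the affine diagram is a cycle on which $\phi$ is a reflection, and $G=PU_n$ with $n\ge3$. Moreover, up to duality, $\mu\succeq(1,0,\dotsc,0)$. Equality does not hold because $(\mu,b)$ is not exceptional. By Lemma \ref{domin}, $\mu\succeq(1,1,0,\dotsc,0,-1)$. Thus $Z$ contains the pairs of subspaces of dimensions $l$ and $l+1$ which meet in dimension $l-1$, and is not the closed orbit.
\end{proof}

\subsection{The varieties $\cN_m$}
For $G=U_n$, the $\Omega$-points of $X$ are the lattices in $V=L_\Omega^n$. The lattice $\Phi\Lambda$ is the dual of $\Lambda$ for a $\sigma$-sesquilinear form depending on $b$. So $\Phi$ reverses inclusions and preserves colengths. Its square is induced by a $\sigma^2$-linear bijection $\tau$ of $V$ with slopes $2\nu$. For $\cN_m$ the slopes are zero, and the points are the $\Lambda$ containing $\Phi\Lambda$ with colength one.

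The first part of the next lemma is due to Vollaard \cite{Vo}. The varieties $Y_\Theta$ in its proof are studied in \cite{VW} and \cite{Ch}.

\begin{lemma}\label{Nm}
Let $\Lambda\in\cN_m(\Omega)$, and let $\Theta$ be the smallest $\tau$-stable lattice containing it. Then $\Theta$ is defined over $\kb$, and $t\Theta\subseteq\Phi\Theta$. Every morphism $\PP^1_\Omega\to\cN_m$ is constant. For $m\ge3$ we have $\dim\cN_m>0$.
\end{lemma}
\begin{proof}
As $\tau$ has slope zero, $\Theta$ exists and has a basis of $\tau$-fixed vectors. So it is defined over $\kb$. Put $\Theta_{-1}=\Phi^{-1}\Lambda$ and $\Theta_j=\Lambda+\dotsb+\tau^j\Lambda$. Each $\Theta_j/\Theta_{j-1}$ has length at most one. Let $d\ge0$ be minimal with $\Theta_d=\Theta$. Then $t\Theta\subseteq\Theta_{d-1}$. For $0\le j<d$ we have $\Theta_j\neq\tau\Theta_j$, and hence $\Theta_j\cap\tau\Theta_j=\tau\Theta_{j-1}$. Descending induction gives $t\Theta\subseteq\Theta_{-1}$, so $t\Theta\subseteq\bigcap_j\tau^j\Phi\Lambda=\Phi\Theta$.

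Thus $U=\Phi\Lambda/\Phi\Theta$ is an isotropic subspace of some dimension $l$ in the hermitian space $\Theta/\Phi\Theta$ of dimension $2l+1$. These subspaces form a closed subvariety $Y_\Theta$ of $\cN_m$, and every irreducible curve lies in some $Y_\Theta$. For the diagonal form $(t^{-1},t^{-1},t^{-1},1,\dotsc,1)$ and the standard lattice, $Y_\Theta$ is a Fermat curve. This gives the last assertion.

Suppose that $Y_\Theta$ contains a rational curve. We work with ordinary schemes and parametrize it birationally. The tautological bundle on $\PP^1$ is $\mathcal U=\bigoplus\cO(-d_i)$ with $d_i\ge0$. Put $d=\sum d_i$. The bundle $\mathcal U^\perp\supset\mathcal U$ is a pullback under the $q$-Frobenius. It has degree $-qd$ and is stable under differentiation. So the differential of the curve is a nonzero map
$$\mathcal U\to(\mathcal U^\perp/\mathcal U)\otimes\cO(-2)=\cO(-(q-1)d-2).$$
This is impossible, because $d_i\le(q-1)d$.
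\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}\label{secone}
Let $P=MN$ be the standard parabolic subgroup whose Levi factor $M$ is the centralizer of $\nu$. We take $b$ basic in $M$, with $(b\sigma)^s=t^{s\nu}\sigma^s$ for some $s>0$. The following is the contraction argument of \cite{V}, Proposition 6, in the case where no covering is needed.

\begin{lemma}\label{levi}
Every geometric point of $X_{\preceq\mu}(b)$ is equivalent to a point of $X^M$.
\end{lemma}
\begin{proof}
For perfect $R$ the automorphism $\phi={\rm Ad}(b)\sigma$ contracts $N(L_R)$. Hence $f_b(n)=n^{-1}\phi(n)$ is bijective, with inverse $y\mapsto(y\,\phi(y)\phi^2(y)\dotsm)^{-1}$. Write the point as $ngK$ with $n\in N(L_\Omega)$ and $g\in M(L_\Omega)$. Let $\chi$ be a central cocharacter of $M$ which is positive on the roots of $N$. Then
$$n_z=f_b^{-1}\bigl(\chi([z])f_b(n)\chi([z])^{-1}\bigr)$$
is defined on $\mathbb{A}^1$, with $n_1=n$ and $n_0=1$. For $z\neq0$ the elements $(n_zg)^{-1}b\sigma(n_zg)$ are conjugate to each other under $K$. So the curve $n_zgK$ lies in $X_{\preceq\mu}(b)$.
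\end{proof}

The intersection of $X^M$ and $X_{\preceq\mu}(b)$ is the union of the $X^M_{\preceq\lambda}(b)$ with $\lambda_{\dom}\preceq\mu$. If no simple factor of $M_{\ad}$ is exceptional for $(\lambda,b)$, all points of $X^M_{\preceq\lambda}(b)$ are chain constant by Proposition \ref{basic} and Remark \ref{red}(a). With Lemma \ref{spec}, this proves Corollary \ref{split}.

Now let $G$ be adjoint and absolutely simple, and $(\mu,b)$ Hodge-Newton irreducible. Assume that some $x\in X^M_{\preceq\lambda}(b)(\Omega)$ is not chain constant in $X_{\preceq\mu}(b)$. By Lemma \ref{spec} and Theorem \ref{known}, it is enough to deduce that $(\mu,b)$ is exceptional.

Some factor of $M_{\ad}$ is exceptional. So $M_{\ad}=M_0\times M_1$, where $M_0=PU_m$ with $m\ge3$ and $M_1$ is a product of restrictions of scalars of split groups. The group $G$ has type ${}^2A_{n-1}$, ${}^2D_n$ or ${}^2E_6$, and we identify roots with coroots. Let $\epsilon_1,\dotsc,\epsilon_m$ be the standard coweights of $M_0$. After applying the diagram automorphism, we may assume that $\lambda$ has image $\epsilon_1$ in $M_0$. Write $(x_0,x_1)$ for the image of $x$ in $X^{M_0}\times X^{M_1}$. By Proposition \ref{basic} we may assume that $x_1$ is a vertex of a $\Phi$-stable alcove over $L$, and that $\lambda$ is the relative position of $x$ and $\Phi x$ in $X^M$. Then $\lambda$ is minuscule for $M$. We record what was shown above.
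\begin{itemize}
\item[($*$)] If $\lambda'_{\dom}\preceq\mu$ and the image of $\lambda'$ in $M_0$ is not conjugate to $\pm\epsilon_1$, then all points of $X^M_{\preceq\lambda'}(b)$ are chain constant.
\end{itemize}
Here $\lambda'$ stands for its $M$-dominant conjugate. If $\gamma$ is a root of $M_0$ orthogonal to $\lambda$, then $x\in X^M_{\preceq\lambda+\gamma}(b)$. Therefore
\begin{equation}\label{noroom}
(\lambda+\gamma)_{\dom}\not\preceq\mu.
\end{equation}

\begin{lemma}\label{line}
Let $x'\in X^M(\Omega)$. Suppose that, for some $g\in M(L_\Omega)$ and roots $\alpha,\beta$ outside $M$,
\begin{equation}\label{four}
x=gK,\quad \Phi x=gt^\lambda K,\quad x'=gt^{-\alpha}K,\quad \Phi x'=gt^{\lambda-\beta}K.
\end{equation}
If $\la\alpha,\lambda\ra<0<\la\beta,\lambda\ra$ and $\la\alpha,\beta\ra=0$, then $x$ and $x'$ lie on a rational curve in $X_{\preceq\mu}(b)$.
\end{lemma}
\begin{proof}
The points $gU_\alpha(t^{-1}y)K$ with $y\in\cO_\Omega$ form, together with $x'$, a rational curve $C$. The stabilizer of $(K,t^{-\alpha}K)$ in $M(L_\Omega)$ is generated by $T(\cO_\Omega)$, the $U_\gamma(\cO_\Omega)$ with $\la\gamma,\alpha\ra\ge0$, and the $U_\gamma(t\cO_\Omega)$ with $\la\gamma,\alpha\ra=-1$. By the commutator relations it preserves $g^{-1}C$. So $C$ depends only on $(x,x')$. Consequently $\Phi C$ is the closure of the set of points $gt^\lambda U_\beta(t^{-1}y')K$. As $U_\alpha$ and $U_\beta$ commute,
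$$U_\alpha(-t^{-1}y)\,t^\lambda\, U_\beta(t^{-1}y')=U_\beta(t^{\la\beta,\lambda\ra-1}y')\,t^\lambda\, U_\alpha(-t^{-1-\la\alpha,\lambda\ra}y)\in Kt^\lambda K.$$
Thus $\inv\preceq\mu$ on all of $C\times\Phi C$.
\end{proof}

We produce configurations (\ref{four}) as follows. A root $\alpha'$ outside $M$ is minuscule for $M$. Let $x_1'$ be the vertex of the $\Phi$-stable alcove whose position relative to $x_1$ is that of $-\alpha'$. Choose $x_0'$ in position $-\alpha'$ relative to $x_0$, such that $x_0,x_0',\Phi x_0,\Phi x_0'$ lie in one apartment. Let $x'\in X^M$ be the lift of $(x'_0,x'_1)$ in position $-\alpha'$ relative to $x$. Then (\ref{four}) holds for $W_M$-conjugates $\alpha$ of $\alpha'$ and $\beta$ of $\sigma(\alpha')$, and a suitable $W_M$-conjugate of $\lambda$. The four components in $X^{M_1}$ are vertices of one alcove. Therefore:
\begin{itemize}
\item[($**$)] In $M_1$, the images of $-\alpha$ and $\lambda$ lie in a common closed Weyl chamber, and so do those of $\beta$ and $\lambda$.
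\end{itemize}

To choose $x_0'$, represent $x_0$ by $\Lambda\in\cN_m(\Omega)$, and let $\Theta$ be as in Lemma \ref{Nm}. As $x$ is not a $\kb$-point, $\tau\Lambda\neq\Lambda$. Pick $\Lambda\subset\Lambda'\subseteq\Theta$ with $\Lambda'/\Lambda$ of length one. For $m=4$ necessarily $\Lambda'=\Theta$. Since $t\Lambda'\subseteq\Phi\Lambda'$, there is a basis of $\Lambda$ in which
\begin{equation}\label{bas1}
\Phi\Lambda=t^{\epsilon_1}\Lambda,\qquad\Lambda'=t^{-\epsilon_2}\Lambda,\qquad\Phi\Lambda'=t^{\epsilon_1+\epsilon_3}\Lambda.
\end{equation}
There is also a basis in which
\begin{equation}\label{bas2}
\Phi\Lambda=t^{\epsilon_1}\Lambda,\qquad\Phi^2\Lambda=t^{\epsilon_1-\epsilon_2}\Lambda.
\end{equation}

{\bf Case 1. $G$ has type ${}^2A_{n-1}$.} Write $\lambda=(\lambda^1,\dotsc,\lambda^r,\epsilon_1,\lambda^{-r},\dotsc,\lambda^{-1})\in\ZZ^n$ according to the blocks of $M$. Within a block the entries differ by at most one. Let $|\lambda^i|$ be their sum. The numbers $|\lambda^i|-|\lambda^{-i}|$ for $i>0$ are positive, and they add up to $\|\nu\|$. Below, $e$ and $e'$ are standard basis vectors in the blocks $i$ and $-i$.

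Suppose that $\lambda^i$ and $\lambda^{-i}$ both have a positive entry. Take $x_0'=\Lambda'$. By (\ref{bas1}) we get $\alpha=\epsilon_2-e$ and $\beta=e'-\epsilon_3$. By ($**$), the entries of $\lambda$ at $e$ and $e'$ are maximal in their blocks. So Lemma \ref{line} gives $x\sim x'$. The position of $\Phi x_0'$ relative to $x_0'$ is $\epsilon_1+\epsilon_2+\epsilon_3$. If $m\neq4$, then $x'$ is chain constant by ($*$). If $m=4$, then $x_0'=\Theta$ and $x'$ is a $\kb$-point. Both are contradictions.

Suppose that $\lambda^i$ and $\lambda^{-i}$ both have a negative entry. Take $x_0'=\Phi\Lambda$. By (\ref{bas2}) we get $\alpha=e-\epsilon_1$ and $\beta=\epsilon_2-e'$. Now the entries at $e$ and $e'$ are minimal in their blocks, and again $x\sim x'$. We have $x'\in X^M_{\preceq\lambda'}(b)$ for $\lambda'=\lambda+(e-\epsilon_2)+(e'-\epsilon_3)$. This coweight arises from $\lambda$ by twice moving a unit from a zero entry to a negative one. So $\lambda'_{\dom}\preceq\lambda_{\dom}$, and ($*$) gives a contradiction.

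Since $|\lambda^i|>|\lambda^{-i}|$, a negative entry in $\lambda^i$ forces one in $\lambda^{-i}$, and a positive entry in $\lambda^{-i}$ forces one in $\lambda^i$. We conclude that, entry by entry,
\begin{equation}\label{signs}
\lambda^i\ge0\ge\lambda^{-i}\qquad(i>0).
\end{equation}
Put $a=(n-m)/2$. By (\ref{signs}), $\lambda_{\dom}$ vanishes in the positions $a+2,\dotsc,n-a$, and $\|\lambda_{\dom}\|=\|\nu\|+1$. Write $\mu-\lambda_{\dom}=\sum d_j\alpha_j$. Lemma \ref{domin} and (\ref{noroom}) give $d_j=0$ for $a+1\le j\le n-a-1$. As $\|\mu\|-\|\lambda_{\dom}\|=d_{\lfloor n/2\rfloor}+d_{\lceil n/2\rceil}$, the pair $(\mu,b)$ is exceptional.

{\bf Case 2. $G$ has type ${}^2D_n$ with $n\ge4$.} We use Bourbaki's numbering. Here $m=4$, and $M_0$ has the simple roots $\alpha_{n-2},\alpha_{n-1},\alpha_n$. So $\lambda=(\lambda^1,\dotsc,\lambda^r,\frac12,\frac12,\pm\frac12)$. The entries of each $\lambda^i$ lie in $\frac12+\ZZ$, differ by at most one, and have positive sum.

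Suppose that $\lambda^i$ has a negative entry. Then both $-\frac12$ and $\frac12$ occur in it. Take $x_0'=\Phi\Theta$, so that $\Phi x_0'=\Theta$. By (\ref{bas1}) we get
$$\alpha=e-(\epsilon_1+\epsilon_3),\qquad\beta=e'+(\epsilon_1+\epsilon_2),$$
where $e$ and $e'$ are in block $i$, and $\la\epsilon_j,\epsilon_h\ra=\delta_{jh}-\frac14$. By ($**$) we have $\la e,\lambda\ra=-\frac12$ and $\la e',\lambda\ra=\frac12$. Hence $\la\alpha,\lambda\ra=-1$, $\la\beta,\lambda\ra=1$ and $\la\alpha,\beta\ra=0$. So $x$ is equivalent to the $\kb$-point $x'$, a contradiction.

Thus $\lambda_{\dom}$ is obtained by permuting the first $n-3$ entries of $\lambda$. The fundamental weight $\varpi=\varpi_{n-3}$ is fixed by these permutations, by $W_M$ and by $\sigma$. Apply Lemma \ref{domin} and (\ref{noroom}) with $\gamma=\alpha_{n-2}$. We obtain
\begin{equation}\label{HN}
\la\varpi,\mu^\diamond\ra=\la\varpi,\lambda_{\dom}\ra=\la\varpi,\lambda\ra=\la\varpi,\nu\ra,
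\end{equation}
the last equality because $\lambda$ and $b$ have the same image in $\pi_1(M)_\sigma$. This contradicts Hodge-Newton irreducibility.

{\bf Case 3. $G$ has type ${}^2E_6$.} The simple roots of $M$ are $\alpha_3,\alpha_4,\alpha_5$ if $m=4$, and all but $\alpha_2$ if $m=6$. Take $\lambda$ dominant for $M$. The projection of $\alpha_2$ to the span of the roots of $M$ is minus the middle fundamental weight. The complementary component is fixed by $W_M$ and $\sigma$. Hence $\la\alpha_2,\lambda\ra=\la\alpha_2,\nu\ra-\frac12$, and this integer is non-negative. For $m=6$ it follows that $\lambda$ is dominant.

For $m=4$, the proof of (\ref{signs}) applies to the roots of the standard Levi subgroup of type $A_5$. It shows that the image of $\lambda$ there is $(l^+,1,0,0,0,l^-)$ with $l^+\ge0\ge l^-$. So $\lambda$ or $s_1\lambda$ is dominant. The reflection $s_1$ fixes $\alpha_4$ and $\varpi_2$. For both values of $m$, Lemma \ref{domin} and (\ref{noroom}) with $\gamma=\alpha_4$ now yield (\ref{HN}) for $\varpi=\varpi_2$. This is again a contradiction.\qed

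\subsection{Proof of Theorem \ref{main} (2)}
By Remark \ref{red}(a) and (b) we may assume $G=U_n$ and $\mu_{\lfloor n/2\rfloor+1}=0$. As $\pi_1(G)^\sigma=0$, there is only one piece. Apply Remark \ref{red}(c) to the negative and the positive part of $\mu$. This preserves $\mu^\diamond$, and lets us assume $\mu_i=0$ for $i>n/2$. Then $\mu$ is a partition of $c+1$, where $c=\|\nu\|$. Every $\Lambda\in X_{\preceq\mu}(b)$ contains $\Phi\Lambda$ with colength $c+1$.

Put $a=(n-m)/2$. If $a=0$, the variety is $\cN_m$ and Lemma \ref{Nm} applies. Let $a>0$. Write $S_j$ for the sum of the first $j$ entries of a vector. Hodge-Newton irreducibility gives
\begin{equation}\label{strict}
S_j(2\nu)<S_j(\mu)\qquad(1\le j\le a).
\end{equation}
As $S_a(2\nu)=c$, the partition $\mu$ has at most $a$ parts.

{\bf Step 1. An invariant.} Decompose $V=V^+\oplus V^0\oplus V^-$ according to the signs of the slopes of $\tau$. The points of $X^M$ are the lattices $\Lambda^+\oplus\Lambda^0\oplus\Lambda^-$ in which $\Lambda^\pm$ decompose further by slopes. We call any lattice $\Lambda^+\oplus\Lambda^0\oplus\Lambda^-$ \emph{graded}. Its image under $\Phi$ is $\Phi\Lambda^-\oplus\Phi\Lambda^0\oplus\Phi\Lambda^+$. Put $\delta(\Lambda)=\vol\Lambda^+-\vol\Lambda^-$, where $\vol$ is the length relative to a fixed lattice and increases with the lattice. The difference $\delta(\Phi\Lambda)-\delta(\Lambda)$ is constant. It equals $-c$, because $\delta(\tau\Lambda)=\delta(\Lambda)-2c$.

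Let $\Lambda$ and $\Lambda'$ be graded, with $\Phi\Lambda'\subseteq\Lambda$ of colength $c+1$. Let $l^+,l^0,l^-$ be the colengths of the three components. Then $l^+-l^-=\delta(\Lambda)-\delta(\Lambda')+c$, and so
\begin{equation}\label{count}
l^0+2l^-=1-\bigl(\delta(\Lambda)-\delta(\Lambda')\bigr).
\end{equation}
Taking $\Lambda'=\Lambda$, we see that the graded points of $X_{\preceq\mu}(b)$ have the form
$$[A,\Lambda^0]=A\oplus\Lambda^0\oplus\Phi A,\qquad A\subset V^+,\quad\Lambda^0\in\cN_m(\Omega).$$
We normalize $\vol$ so that $\delta([A,\Lambda^0])=2\vol A$.

Let $\chi(s)$ act on $V^+,V^0,V^-$ by $[s]^{-1},1,[s]$. Then $\Phi\chi(s)=\chi(s^q)\Phi$. For any lattice $\Lambda$ let $\gr\Lambda$ and $\gr'\Lambda$ be the limits of $\chi(s)\Lambda$ at $s=0$ and $s=\infty$. Both are graded, and both operations commute with $\Phi$. The outer components of $\gr\Lambda$ are the projection of $\Lambda$ to $V^+$ and $\Lambda\cap V^-$. Those of $\gr'\Lambda$ are $\Lambda\cap V^+$ and the projection to $V^-$. Hence
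\begin{equation}\label{mono}
\delta(\gr\Lambda)>\delta(\gr'\Lambda)\quad\text{unless $\Lambda$ is graded.}
\end{equation}
Define a lattice in $V^0$ by
$$f(\Lambda)=\Phi^{-\delta(\gr\Lambda)}\bigl((\gr\Lambda)^0\bigr).$$
As $X_{\preceq\mu}(b)$ is stable under $\gr$, this gives a map $f:X_{\preceq\mu}(b)(\Omega)\to\cN_m(\Omega)$. Whether $[A,\Lambda^0]$ lies in $X_{\preceq\mu}(b)$ depends only on $A$, so $f$ is surjective. We show that its fibres are the equivalence classes.

{\bf Step 2. The map $f$ is constant on rational curves.} Let $y$ be the generic point of a rational curve in $X_{\preceq\mu}(b)$, with coordinate $z$. Then $f(y)$ defines a rational curve in $\cN_m$, so it lies in $\cN_m(\Omega)$ by Lemma \ref{Nm}. For $r\in\mathbb{Q}$ let $y_r$ be the specialization of $\chi(z^r)y$ at $z=0$. It suffices to prove $f(y_0)=f(y)$.

The determinant line bundle on a bounded space of lattices is ample \cite{BS} and $\chi$-equivariant. So we can use projective coordinates $\xi_j$ of $y$, on which $\chi$ acts with rational weights $w_j$. The point $y_r$ is determined by the set of $j$ for which ${\rm ord}_z(\xi_j)+rw_j$ is minimal. Thus $r\mapsto y_r$ is piecewise constant with finitely many breaks. For small $\varepsilon>0$ we have $y_{r+\varepsilon}=\gr y_r$ and $y_{r-\varepsilon}=\gr'y_r$. For large $r$, the point $y_r$ is the specialization of $\gr y$.

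Put $\Lambda_r=\gr y_r$. By (\ref{mono}), $\delta(\Lambda_r)$ is non-decreasing in $r$, and it increases whenever $\Lambda_r$ changes. From $\Phi y\subseteq y$ we get $\Phi y_r\subseteq y_{qr}$, and then $\Phi\Lambda_r\subseteq\Lambda_{qr}$, with colength $c+1$. For $r>0$, equation (\ref{count}) leaves two possibilities. Either $\delta(\Lambda_{qr})=\delta(\Lambda_r)$, and then $\Lambda_{qr}=\Lambda_r$. Or $\delta(\Lambda_{qr})=\delta(\Lambda_r)+1$, and then $\Lambda_{qr}^0=\Phi\Lambda_r^0$. In both cases $f(\Lambda_{qr})=f(\Lambda_r)$. Starting from a small $r>0$ and iterating, we obtain $f(y_0)=f(y)$.

{\bf Step 3. Lattices $A$ of equal volume.} Let $\mu'\in\ZZ^a$ be obtained by lowering the last nonzero part of $\mu$ by one. Then $S_j(\mu')=\min(S_j(\mu),c)$. Comparing partial sums shows that $[A,\Lambda^0]\in X_{\preceq\mu}(b)$ if and only if $\inv(A,\tau A)\preceq\mu'$. These $A$ form a closed affine Deligne-Lusztig variety for $GL_a$ over the unramified quadratic extension. It is Hodge-Newton irreducible by (\ref{strict}). By part (1) of the theorem, or trivially if $a=1$, the class of $[A,\Lambda^0]$ depends only on $\vol A$ and $\Lambda^0$.

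By Lemma \ref{levi} every class contains a graded lattice, and $f([A,\Lambda^0])=\tau^{-\vol A}\Lambda^0$. So it remains to find, for every volume and every $\Lambda^0$, a lattice $A$ of this volume and an equivalence
\begin{equation}\label{goal}
[A,\Lambda^0]\sim[A',\tau\Lambda^0]\quad\text{with}\quad\vol A'=\vol A+1.
\end{equation}

{\bf Step 4. Changing the volume.} Write $V^+$ as a sum of simple isocrystals $V_i$ of dimension $h_i$. Choose spanning vectors $e^i_j$ for $j\in\ZZ$ with $te^i_j=e^i_{j+h_i}$ and $\tau e^i_j=e^i_{j+n_i}$, where $n_i\ge1$. Let $A$ be spanned by the $e^i_j$ with $j\ge0$, and let $A'$ be spanned by $A$ and $e^1_{-1}$. Shifting the indices in $V_1$ gives every volume. Clearly $\tau A'\subseteq A$.

We check that $\xi=\inv(A',\tau A)\preceq\mu$. It suffices to show $\sum_j(\xi_j-s)_+\le\sum_j(\mu_j-s)_+$ for all integers $s\ge0$, where $x_+=\max(x,0)$. The $h_i$ entries of $\xi$ coming from $V_i$ differ by at most one and have sum $n_i+\delta_{i1}$. So the left side is $\sum_{i\in E}(n_i+\delta_{i1}-sh_i)$ for some set $E$, which we may assume nonempty. Put $h=\sum_{i\in E}h_i$. By (\ref{strict}), $\sum_{i\in E}n_i\le S_h(2\nu)<S_h(\mu)$. Hence the left side is at most $S_h(\mu)-sh$, and this is at most the right side.

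For $z\in\PP^1$ let $\Gamma_z$ run through the lattices strictly between
$$\Gamma^-=A\oplus\Phi\Lambda^0\oplus\Phi A'\quad\text{and}\quad\Gamma^+=A'\oplus\Lambda^0\oplus\Phi A',$$
with $\Gamma_0=A\oplus\Lambda^0\oplus\Phi A'$ and $\Gamma_\infty=A'\oplus\Phi\Lambda^0\oplus\Phi A'$. The lattice $\Phi\Gamma^+$ lies in $\Gamma_z$ and has colength one in $\Phi\Gamma_z$. Moreover $\Phi\Gamma_z\not\subseteq\Gamma_z$. For $z\neq\infty$ this is seen by projecting to $V^-$, and for $z=\infty$ by projecting to $V^0$. So $\Xi_z=\Gamma_z+\Phi\Gamma_z$ has constant volume and defines a morphism $\PP^1\to X$. We have
$$\Xi_0=[A,\Lambda^0],\qquad\Xi_\infty=[A',\tau\Lambda^0].$$
The lattice $\Phi\Xi_z=\Phi\Gamma_z\cap\tau\Gamma_z$ lies in $\Xi_z$, with colength $c+1$.

Let $z\neq0,\infty$, and let $\Theta$ be attached to $\Lambda^0$ by Lemma \ref{Nm}. Since $\Theta/\Phi\Lambda^0$ is killed by $t$, there is a linear map $\ell:\Theta\to A'/A$ such that $\Gamma_z$ consists of the $(u,v,w)\in\Gamma^+$ with $u\equiv\ell(v)$ modulo $A$. Consider
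$$\psi:\Xi_z\to A'/\tau A,\qquad(u,v,w)\mapsto u-\tau\ell\tau^{-1}(v).$$
It vanishes on $\Xi_z\cap\tau\Gamma_z$, hence on $\Phi\Xi_z$. Its image contains $A/\tau A$, and surjects onto $A'/A$ because $\tau A'\subseteq A$ and $z\neq0$. Comparing lengths gives $\Xi_z/\Phi\Xi_z\cong A'/\tau A$. Thus the curve lies in $X_{\preceq\mu}(b)$, which proves (\ref{goal}). Finally, $\cN_m(\Omega)$ is infinite by Lemma \ref{Nm}.\qed

\section{Parahoric level}\label{secpar}

\begin{thm}\label{par}
Assume that no reductive quotient of a parahoric subgroup of $J_b$ has an adjoint simple factor which is a restriction of scalars of a group of type ${}^2A_{2l}$, ${}^3D_4$, ${}^2E_6$, $E_8$, $F_4$ or $G_2$. Let $Y$ be a finite union of varieties $X_{\le w}(b)$, or the image of such a union in a partial affine flag variety. Then the connected components of $Y$ are rationally chain connected.
\end{thm}
\begin{proof}
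By Lemma \ref{spec} it suffices to show that each geometric generic point $y$ of $X_w(b)$ is chain constant in $X_{\le w}(b)$. We use induction on $\ell(w)$. By Lemma \ref{DL} we may assume $X_w(b)\cong X_{uv}(b)$, with $b$ representing $v$. Take $\Sigma$ minimal, and let $H$ be the reductive quotient of $P_\Sigma$, with Frobenius $\phi={\rm Ad}(b)\sigma$. It is also the reductive quotient of a parahoric subgroup of $J_b$, and $X_{uv}(b)$ is a disjoint union of copies of the classical Deligne-Lusztig variety $X(u)\subseteq H/B_H$ (\cite{He}, Theorem 4.8 and its proof).

If $u=1$, then $y$ is a $\kb$-point. Otherwise the hypothesis provides a proper parabolic subgroup $Q$ as in Lemma \ref{scale}. Indeed, each remaining type has a Frobenius-fixed node with coefficient one in the highest root. By minimality of $\Sigma$, the element $u$ is not in the Weyl group of $Q$. So $H^\phi Q/B_H$ does not meet $X(u)$. Lemma \ref{scale} for $C=\overline{B_HuB_H}$ therefore gives a morphism from an open subset of $\PP^1$ to $X_w(b)$ which passes through $y$ and does not extend to $\PP^1$. Its extension to $X_{\le w}(b)$ meets a smaller stratum, and the induction hypothesis applies.
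\end{proof}

For $G=GL_n$ the hypothesis holds for all $b$. It cannot be dropped, even for split groups. If $G=GSp_6$ and $b$ is an element of length zero reversing the affine Dynkin diagram, then $X_{\le s_1b}(b)$ is a disjoint union of Fermat curves of degree $q+1$.

\section{Supersingular abelian varieties}\label{secss}

\begin{kor}
Let $\mathcal S$ be a connected component of the supersingular locus in the moduli space over $\overline{\mathbb{F}}_p$ of principally polarized abelian varieties of dimension $g$, with full level $N\ge3$ prime to $p$. Then $\mathcal S$ is rationally chain connected. In particular ${\rm CH}_0(\mathcal S_\Omega)=\ZZ$ for every $\Omega$.
\end{kor}
\begin{proof}
The scheme $\mathcal S$ is projective. By \cite{RZ}, Theorem 6.30, the supersingular locus is covered by images of the reduced basic Rapoport-Zink space for $GSp_{2g}$. The perfection of that space is an affine Deligne-Lusztig variety with minuscule $\mu$ (\cite{Z}, 3.2). By Corollary \ref{split} all geometric points of $\mathcal S$ are chain constant, and Lemma \ref{spec} applies.
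\end{proof}

For $g=2$ and $g=3$ this can be read off from the explicit descriptions of the irreducible components in \cite{LO}.

\end{document}
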